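\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,geometry,cite}
\numberwithin{equation}{section}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Arrays of charged and rotating black holes\\ balanced by the Melvin-swirling universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when any number of collinear, non-extremal, charged and rotating black holes can be at equilibrium in the Melvin-swirling universe of Einstein-Maxwell theory. The background defines a complex quadratic polynomial $q$ of charge and angular momentum. Separations that remove every conical singularity exist if and only if $|q|<1$ on the partial sums of the black hole charges and angular momenta, and $|q|=1$ on their total. The lengths of the horizon rods are arbitrary. The spacetimes are smooth on and outside the horizons, have bounded curvature invariants, and contain no closed causal curves in the exterior. It follows that almost every pair of black holes, and any number of identical charged or spinning ones, can be held at rest by a suitable background. The solutions are constructed as harmonic maps into the complex hyperbolic plane, rather than in closed form.
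\end{abstract}

\section{Introduction}

Bach and Weyl found that two static black holes need a strut between them \cite{BW}. In an asymptotically flat spacetime, spin and charge cannot replace it. Neugebauer and Hennig excluded the equilibrium of two rotating black holes in vacuum \cite{NH}, and Han, Khuri, Weinstein and Xiong have recently excluded any larger number \cite{HKWX1}. Under an analyticity hypothesis at the axis, the latter authors also proved that the only balanced electrovacuum configurations are the extremal ones of Majumdar and Papapetrou \cite{HKWX2}.

An external field can supply the missing force. Ernst used a Harrison transformation to remove the string of the charged C-metric \cite{Ernst76}, and the same device balances a pair of opposite charges in the Melvin universe \cite{Emparan,ET}. Astorino and Torresan \cite{AT} found a purely gravitational version: an Ehlers transformation places two counter-rotating extremal Kerr black holes in the swirling universe \cite{AMV}, and the strut disappears for a tuned swirl. Zou, Yuan, Wu and Cao \cite{Zou} have since obtained a charged pair in the same background. Both swirling solutions have two parameters and describe two extremal mirror images. Non-extremal horizons, unequal constituents, parallel spins and Kerr-Newman sources were all proposed as open directions in \cite{AT}.

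The aim of this paper is to treat these cases together, for any number of horizons, and to find the exact range of charges and spins that admits an equilibrium. The background carries electric, magnetic and swirling fields \cite{EMS,DKV}. The solutions are generated in section \ref{sec:gen}. The balance criterion is stated and proved in section \ref{sec:bal}, and its consequences are worked out in section \ref{sec:ch}. The analytic estimates are collected in the appendices.

Other known ways of balancing black holes include an expanding bubble \cite{AEV} and multipolar external fields \cite{AV}, the latter with curvature that grows at infinity. These constructions, like those above, start from explicit metrics, which become unmanageable for many unequal rotating sources. We use instead Weinstein's singular harmonic maps \cite{W1,W2}. The necessity of our criterion rests on the maximum principle of \cite{HKWX1,HKWX2}. For sufficiency we cancel the cone angles by a topological argument in the rod lengths, an idea used for gravitational instantons by Li and Sun \cite{LS}. To our knowledge, no necessary and sufficient balance condition for several charged rotating black holes in these backgrounds has been given before.

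\section{Charged and rotating black holes in the Melvin-swirling universe}

\subsection{Generation of the solutions}\label{sec:gen}

We write stationary axisymmetric solutions of the Einstein-Maxwell equations in the Lewis-Weyl-Papapetrou form
\begin{equation}\label{lwp}
\mathsf g=-\frac{\rho^2}{X}dt^2+X(d\varphi-\omega\,dt)^2+\frac{e^{2\gamma}}{X}(d\rho^2+dz^2),\qquad \varphi\sim\varphi+2\pi .
\end{equation}
The operators $\nabla$ and $\Delta$ are those of flat $\R^3$, and $\Delta_0=\p_\rho^2+\p_z^2$. Coordinate subscripts denote derivatives of scalars and components of vectors.

The Maxwell field is encoded in a complex potential $\Psi$. Up to a constant, $2\pi\Psi$ is the upward flux of $\vec E+i\vec B$ through an orbit of $\p_\varphi$. The twist potential $Y$ and the Ernst potential $\Er$ are defined by
\begin{equation}\label{twist}
\Theta:=\nabla Y-2\im(\bar\Psi\nabla\Psi)=\frac{X^2}{\rho}\,(\omega_z\vec e_\rho-\omega_\rho\vec e_z),\qquad \Er=X+|\Psi|^2+iY .
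\end{equation}
With $\lambda=\log X$, $\beta=\Theta/X$ and $\eps=2\nabla\Psi/\sqrt X$, the Ernst equations \cite{Ernst68} read
\begin{equation}\label{ernst}
\Delta\lambda=-|\beta|^2-\tfrac12|\eps|^2,\qquad \nabla\cdot(\Theta/X^2)=0,\qquad \Delta\Psi=(\nabla\lambda+i\beta)\cdot\nabla\Psi .
\end{equation}
They say that $\Phi=(X,\Psi,Y)$ is a harmonic map into the complex hyperbolic plane, with $|\nabla\Phi|^2=|\nabla\lambda|^2+|\beta|^2+|\eps|^2$. The function $\gamma$ follows by quadrature:
\begin{equation}\label{gamma}
\gamma_\rho=\frac\rho4\big(|\Phi_\rho|^2-|\Phi_z|^2\big),\qquad \gamma_z=\frac\rho2\,\Phi_\rho\cdot\Phi_z,\qquad\text{whence}\qquad \Delta_0\gamma=-\tfrac14|\nabla\Phi|^2 .
\end{equation}
The target distance $d$ between any two points bounds the difference of their values of $\log X$. The distance from $(X_0,0,0)$ obeys $\cosh(d/2)=|\Er+X_0|/(2\sqrt{XX_0})$, so for bounded $d$
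\begin{equation}\label{dist}
|\log(X/X_0)|+|\Psi|/\sqrt X+|Y|/X\le C\,d .
\end{equation}

Two kinds of isometries of the target are needed. The gauge transformations $\Psi\to\Psi+c$, $Y\to Y+2\im(\bar c\Psi)+c'$ form the Heisenberg group. The combined Harrison-Ehlers transformation, with parameters $\F=E+iB$ and $j\in\R$, maps a seed $\Phi$ to a new solution $\hat\Phi$:
\begin{equation}\label{HE}
\hat\Er=\frac{\Er}{\Lambda},\quad \hat\Psi=\frac{\Psi+\frac12\F\Er}{\Lambda},\quad \hat X=\frac{X}{|\Lambda|^2},\quad \hat\gamma=\gamma;\qquad \Lambda=1+\bar\F\Psi+b\,\Er,\quad b=\tfrac14|\F|^2-ij .
\end{equation}
Its inverse has parameters $(-\F,-j)$, so that $1/\Lambda=1-\bar\F\hat\Psi+\bar b\,\hat\Er$. The Minkowski seed $(\rho^2,0,0)$ gives the Melvin-swirling universe
\begin{equation}\label{bg}
\hat{\mathsf g}=|1+b\rho^2|^2(-dt^2+d\rho^2+dz^2)+\frac{\rho^2(d\varphi-4jz\,dt)^2}{|1+b\rho^2|^2},\qquad \hat\Psi=\frac{\F\rho^2}{2(1+b\rho^2)} .
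\end{equation}

Now place $N$ black holes on the axis, with poles at $w_1<\dots<w_{2N}$. The horizon rods $H_i=(w_{2i-1},w_{2i})$ have centres $\mathbf c_i$ and lengths $2\sigma_i>0$. The remaining axis rods are $\Gamma_k=[w_{2k},w_{2k+1}]$, $k=0,\dots,N$, and $\Gamma$ is their union. The two outer ones are half-lines. The lengths $\ell_1,\dots,\ell_{N-1}$ of the others will be called the separations.

On $\Gamma_k$ the potentials take constant values $\hat\Psi_k$, $\hat Y_k$. Their gauge-invariant jumps give the complex charge $Z_i=Q_i+iP_i$ and the Komar-Maxwell angular momentum $J_i$ of each horizon:
\[
\hat\Psi_i-\hat\Psi_{i-1}=-2Z_i,\qquad \hat Y_i-\hat Y_{i-1}-2\im\big(\overline{\hat\Psi}_{i-1}\hat\Psi_i\big)=8J_i .
\]
We choose the gauge in which the potentials vanish on $\Gamma_0$. Then $\hat\Psi_k=-2\Z_k$ and $\hat Y_k=8\J_k$, where
\begin{equation}\label{sums}
\Z_k=\sum_{i\le k}Z_i,\qquad \J_k=\sum_{i\le k}J_i+\sum_{i<l\le k}(Q_iP_l-P_iQ_l).
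\end{equation}
The last sum is the angular momentum stored in the field of the pairs of dyons. The value of $1/\Lambda$ on $\Gamma_k$ is $q_k=q(\Z_k,\J_k)$, with
\begin{equation}\label{q}
\boxed{\;q(\Z,\J)=1+2\bar\F\Z+\big(|\F|^2+4ij\big)\big(|\Z|^2+2i\J\big)\;}
\end{equation}
If $q_k\neq0$, the seed takes finite values $(\Psi_k,Y_k)$ on $\Gamma_k$. If $q_k=0$, the seed function $X$ diverges on $\Gamma_k$, although $\hat\Phi$ is regular there. We allow this on the finite rods and write $K_0=\{k:q_k=0\}$. We always require $q_N\ne0$.

For a finite rod $I$, let $U_I=\int_I[\rho^2+(z-z')^2]^{-1/2}dz'$. An \emph{array} in the background $(\F,j)$ is an axisymmetric solution $\hat\Phi$ of (\ref{ernst}), smooth on $\R^3\setminus\Gamma$, with the following two properties.
\begin{itemize}
\item[(a)] Near each point of $\Gamma_k$, it stays at bounded distance from $\big(\rho^2\exp\sum_iU_{H_i},\,-2\Z_k,\,8\J_k\big)$.
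\item[(b)] As $r=\sqrt{\rho^2+z^2}\to\infty$, the distance of its seed from $(\rho^2,0,0)$ tends to zero in $z\le0$, and the distance from $(\rho^2,\Psi_N,Y_N)$ tends to zero in $z\ge0$.
\end{itemize}
Condition (a) is the usual boundary condition for non-degenerate horizons \cite{W1}. Condition (b) says that the lower half of the array approaches (\ref{bg}), while the upper half approaches a background that matches it at large $\rho$. The constant in $\gamma$ is chosen to make $\Gamma_0$ regular.

An array is compared with a model seed $\Phi_*$, defined in appendix \ref{app:A}, whose first component is
\begin{equation}\label{model}
X_*=\rho^2\exp\Big(\sum_iU_{H_i}+2\sum_{k\in K_0}U_{\Gamma_k}\Big).
\end{equation}
Near $\Gamma_k$, the transformed model satisfies
\begin{equation}\label{modelhat}
\hat X_*=\frac{X_*}{|q_k^{-1}+bX_*|^2}\quad(k\notin K_0),\qquad \hat X_*=\frac{X_*}{|1+bX_*|^2}\quad(k\in K_0).
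\end{equation}

At a pole $w_m$, let $r_m$ be the distance from it, and set $s^2=r_m\mp(z-w_m)$ and $h^2=r_m\pm(z-w_m)$, with upper signs for even $m$. Thus $\rho=sh$, the adjacent axis rod lies in $s=0$, and the adjacent horizon lies in $h=0$. The appendices prove three facts.

\medskip\noindent\textbf{(P1)} For all data and all separations there is exactly one array. Its seed satisfies
\begin{equation}\label{est}
d(\Phi,\Phi_*)\le K\sum_i\big(1+|\mathbf x-\mathbf c_i|\big)^{-1/2},
\end{equation}
where $K$ does not depend on the separations.

\medskip\noindent\textbf{(P2)} In each pole chart, after a gauge transformation,
\begin{equation}\label{form}
\hat X=s^2e^u,\qquad \hat\Psi=s^2\psi,\qquad \hat Y=s^4\eta,\qquad e^\gamma=\frac{s\,e^\nu}{\sqrt{s^2+h^2}},
\end{equation}
with $u,\psi,\eta,\nu$ smooth functions of $s^2$ and $h^2$. The seed has the same form when $q_k\ne0$. The quantities $C_k=e^{u-\nu}$ on $\Gamma_k$ and $\kappa_i=e^{-\gamma}$ on $H_i$ are constant. The values $\xi_m=e^{u(w_m)}$ depend continuously on the separations.

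\medskip\noindent\textbf{(P3)} The seed function $\alpha=\gamma-\log(X/\rho)$ tends uniformly to zero as $r\to\infty$.

\medskip
Here $2\pi C_k$ is the ratio of circumference to radius for small circles around $\Gamma_k$, and $\kappa_i$ is the surface gravity. The horizon area is $A_i=4\pi\sigma_i/\kappa_i$. So the prescribed half-length $\sigma_i$ equals $2T_iS_i$, twice the product of temperature and entropy.

\subsection{Removal of conical singularities: black hole arrays at equilibrium}\label{sec:bal}

An array is at equilibrium when every $C_k$ equals 1. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Fix a background $(\F,j)$, a number $N\ge1$, and arbitrary $\sigma_i>0$, $Z_i\in\mathbb C$, $J_i\in\R$. An array with these data is at equilibrium for some choice of separations $\ell_k>0$ if and only if}
\begin{equation}\label{crit}
|q_k|<1\quad\text{for } 1\le k\le N-1,\qquad |q_N|=1 .
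\end{equation}
\emph{At equilibrium, the metric and the Maxwell field are smooth on the axis and extend smoothly across the horizons. The exterior has no closed causal curves, and its polynomial curvature invariants are bounded.}

\medskip
The regularity statements are proved in appendices \ref{app:B} and \ref{app:C}. We now prove the criterion. Since $C_k=\lim_{\rho\to0}\hat X/(\rho e^\gamma)$, the transformation (\ref{HE}) gives
\begin{equation}\label{Ck}
C_k=|q_k|^2e^{-\alpha_k}\qquad(k\notin K_0),
\end{equation}
where $\alpha_k$ is the constant value of $\alpha$ on $\Gamma_k$. By (P3), $\alpha_0=\alpha_N=0$, so $\Gamma_N$ is regular exactly when $|q_N|=1$. It remains to study the finite rods.

\paragraph{The inequalities are necessary.}
By (\ref{Ck}), it suffices to show that $\alpha_k<0$ on each finite rod with $q_k\neq0$. We follow the strategy of \cite{HKWX1,HKWX2}, but conclude with a barrier argument, which needs no analyticity and tolerates the rods in $K_0$.

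Put $v=\log(X/\rho^2)$. Equations (\ref{ernst}) and (\ref{gamma}) give
\begin{equation}\label{alpha}
\alpha_\rho+i\alpha_z=\frac\rho4\sum_{n}(n_\rho+in_z)^2,\qquad \Delta_0\alpha=-\tfrac14|\nabla v|^2+\tfrac34|\beta|^2+\tfrac14|\eps|^2,
\end{equation}
where $n$ runs over the real vectors $\nabla v$, $\beta$, $\re\eps$, $\im\eps$. The first equation implies $4|\nabla\alpha|/\rho\ge|\nabla v|^2-|\beta|^2-|\eps|^2$. Therefore
\begin{equation}\label{sub}
\Delta_0\alpha+|\nabla\alpha|/\rho\ge0 .
\end{equation}

By (P2), $\alpha\to-\infty$ on the horizons. The same holds on the rods of $K_0$ and at their ends, where $X$ is comparable to $s^{-2}$. At a pole of any other rod $\Gamma_k$, the upper limit of $\alpha$ is $\alpha_k$. Let $\mathsf m=\max_{k\notin K_0}\alpha_k\ge0$. The strong maximum principle and (P3) give $\alpha<\mathsf m$ for $\rho>0$.

Suppose that $\alpha_k=\mathsf m$ on a finite rod. Since $v\to+\infty$ at both ends of the rod, there is an interior point $z_0$ with $v_z(0,z_0)=0$. On the line $z=z_0$, (P2) shows that $v_z$, $\beta_z$ and $\eps_z$ are $O(\rho)$. Hence $\alpha_\rho\ge-C\rho^3$ by (\ref{alpha}), and
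\begin{equation}\label{quartic}
\alpha(\rho,z_0)\ge\mathsf m-C\rho^4 .
\end{equation}

Now let $f=\rho^2+10\rho^3-(z-z_0)^4$ and $D=\{f>0,\ 0<\rho<1/10\}$. In $D$ we have $(z-z_0)^4<2\rho^2$ and $f_\rho\ge2\rho$. Using $|\nabla f|\le f_\rho+f_z^2/(2f_\rho)$, we find
\[
\Delta_0f-\frac{|\nabla f|}{\rho}\ge30\rho-12(z-z_0)^2-\frac{4(z-z_0)^6}{\rho^2}\ge(30-20\sqrt2)\,\rho>0 .
\]
The closure of $D$ meets the axis only at $(0,z_0)$. So for small $\delta>0$ we have $\alpha+\delta f\le\mathsf m$ on $\p D$. At an interior maximum of $\alpha+\delta f$ we would have $\Delta_0\alpha\le-\delta\Delta_0f<-|\nabla\alpha|/\rho$, against (\ref{sub}). Thus $\alpha(\rho,z_0)\le\mathsf m-\delta\rho^2$ for small $\rho$, which contradicts (\ref{quartic}).

The maximum $\mathsf m$ is therefore attained only on the outer rods. So $\mathsf m=0$, and $\alpha_k<0$ on the finite rods.

\paragraph{Long rods have $C_k<1$.}
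From now on we assume (\ref{crit}). By (\ref{gamma}),
\[
\Delta(\gamma-\log\rho)=-\tfrac12|\Phi_z|^2\le0 .
\]
The function $\gamma-\log\rho$ is locally bounded below near the axis by (P2). It equals $\alpha+v$, so it tends to zero at infinity. A line has zero capacity in $\R^3$, and the minimum principle gives $e^\gamma\ge\rho$. Consequently, at every interior point of $\Gamma_k$,
\[
C_k\le\lim_{\rho\to0}\hat X/\rho^2 .
\]

We evaluate this at the midpoint of $\Gamma_k$, using (\ref{model}), (\ref{modelhat}) and (\ref{est}). There $\rho^2e^{U_{\Gamma_k}}\to\ell_k^2$, and every other rod $I$ has $U_I\le2|I|/\ell_k$. Therefore
\begin{align}
C_k&\le e^{NK}|b|^{-2}\ell_k^{-4} && (k\in K_0),\label{up0}\\
C_k&\le|q_k|^2\exp\bigg[\frac{2NK}{\sqrt{\ell_k}}+\frac4{\ell_k}\Big(\sum_i\sigma_i+\sum_{l\in K_0}\ell_l\Big)\bigg] && (k\notin K_0).\label{up1}
\end{align}
First choose $L_k$ for $k\in K_0$ so large that the right side of (\ref{up0}) is below 1 at $\ell_k=L_k$. Since $|q_k|<1$, the remaining $L_k$ can then be chosen in the same way from (\ref{up1}). As a result, on the box $0<\ell_l\le L_l$, we have $C_k<1$ whenever $\ell_k=L_k$.

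\paragraph{Short rods have $C_k>1$.}
At a pole shared by $\Gamma_k$ and $H_i$, (P2) gives $\xi_m=C_k/\kappa_i$. Both poles of a horizon have the same $\kappa_i$, and $C_0=1$. Hence
\begin{equation}\label{prod}
C_k=\prod_{i\le k}\frac{\xi_{2i}}{\xi_{2i-1}} .
\end{equation}
In particular, the $C_k$ are continuous functions of the separations.

Write $\asymp$ for equality up to factors bounded above and below on the whole box. By (\ref{est}), $\hat X\asymp\hat X_*$. Consider the pole $w_{2k}$ of a finite rod $\Gamma_k$. As the pole is approached,
\[
\rho^2e^{U_{H_k}}\sim4\sigma_ks^2,\qquad e^{U_{H_{k+1}}}\to\frac{\ell_k+2\sigma_{k+1}}{\ell_k},\qquad e^{U_{\Gamma_k}}\sim\frac{2\ell_k}{s^2}.
\]
All other rods in (\ref{model}) have bounded length and are at distance at least $2\min\sigma_i$. So $X_*\asymp s^2/\ell_k$ if $k\notin K_0$, and $X_*\asymp\ell_k/s^2$ if $k\in K_0$. In both cases (\ref{modelhat}) gives $\xi_{2k}\asymp1/\ell_k$.

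In the same way $\xi_{2k+1}\asymp1/\ell_k$ and $\xi_1\asymp1$. The product (\ref{prod}) then telescopes to $C_k\asymp1/\ell_k$. So there is a $\delta>0$ such that $C_k>1$ whenever $\ell_k=\delta$, whatever the other separations in the box.

\paragraph{Equilibrium.}
On $\prod_k[\delta,L_k]$, each continuous function $C_k-1$ has opposite signs on the two faces $\ell_k=\delta$ and $\ell_k=L_k$. The Poincar\'e-Miranda theorem \cite{Kulpa} states that such functions have a common zero. At that zero the array is at equilibrium, and the criterion is proved.

\subsection{Charges and spins that can be balanced}\label{sec:ch}

Write $\mathbf a_i=(Z_i,J_i)$ and $\mathbf n_k=(\Z_k,\J_k)$, regarded as vectors of $\R^3$. If $b=0$, then $q\equiv1$, and there is no equilibrium with $N\ge2$, in agreement with \cite{HKWX2}. If $b\ne0$, put $\zeta=\F/(4b)$. Then
\[
|q|^2=16|b|^2\bigg[|\Z+\zeta|^4+\Big(2\J+2\im(\bar\zeta\Z)-\frac{j}{4|b|^2}\Big)^2\bigg].
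\]
The region $|q|<1$ is thus a Kor\'anyi ball of the Heisenberg group \cite{Goldman}. It is bounded and strictly convex, and the origin lies on its boundary. The criterion says that the path $0,\mathbf n_1,\dots,\mathbf n_N$ runs inside this ball and ends on its boundary.

For a weak background,
\begin{equation}\label{weak}
|q_k|^2=1+4\big(E\re\Z_k+B\im\Z_k-4j\J_k\big)+O\big(|\F|^2+j^2\big).
\end{equation}
The bracket is the Lorentz force plus the spin force on the lowest $k$ black holes, and it must point away from the others. The exact criterion is the non-linear form of this requirement.

Inserting the seed $(\rho^2,\Psi_N,Y_N)$ in (\ref{HE}) shows that, at equilibrium, the upper half of the array approaches the universe (\ref{bg}) with parameters
\begin{equation}\label{upper}
b'=q_N\,b,\qquad \F'=q_N(\F+4b\Z_N).
\end{equation}
For $b\neq0$, the two backgrounds coincide exactly when $\mathbf n_N=0$. Otherwise they have the same strength $|b|$ but different parameters. For one uncharged black hole, the latter case is the Kerr-Levi-Civita spacetime \cite{KLC}.

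We can now let the background vary and ask which black holes can be balanced at all. In each of the following statements the $\sigma_i>0$ are arbitrary.

\paragraph{One background at both ends.}
\emph{For $N\geq2$, an equilibrium with the same background at both ends exists if and only if $\mathbf n_N=0$ and the origin is not in the convex hull of $\mathbf n_1,\dots,\mathbf n_{N-1}$.}

The condition is necessary because the open ball is convex and omits the origin. Conversely, take a linear form that is negative on all these vectors. By (\ref{weak}), a sufficiently weak background along it satisfies (\ref{crit}).

\paragraph{Identical black holes.}
\emph{Any number of black holes with the same $\mathbf a_i\ne0$ can be balanced.}

Choose $1/b=|\Z_N|^2+4i\J_N$ and $\F=-2b\Z_N$, which is consistent with $\re b=|\F|^2/4$. Then
\begin{equation}\label{line}
|q(\theta\mathbf n_N)|^2=\frac{(1-2\theta)^4|\Z_N|^4+16(1-2\theta)^2\J_N^2}{|\Z_N|^4+16\J_N^2},
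\end{equation}
and $\mathbf n_k$ corresponds to $\theta=k/N$. So (\ref{crit}) holds.

Parallel spins and like charges are therefore allowed, with opposite swirls $j'=-j$ at the two ends. For even $N$ the middle rod has $q=0$. These arrays are then not transforms of any asymptotically flat array with struts, which is why the rods in $K_0$ had to be included.

\paragraph{Binaries.}
\emph{Two black holes can be balanced by some background if and only if $\mathbf a_1\ne0$, $\mathbf a_2\ne0$, and $\mathbf a_2$ is not a negative multiple of $\mathbf a_1$ other than $-\mathbf a_1$.}

Suppose first that $\mathbf a_1$ and $\mathbf a_2$ are linearly independent. Then so are $\mathbf n_1$ and $\mathbf n_2$, by (\ref{sums}). By (\ref{weak}), the map $(E,B,j)\mapsto(|q_1|^2,|q_2|^2)$ is a submersion at the origin. It therefore takes the value $(1-\delta,1)$ for small $\delta>0$.

If they are dependent, then $\mathbf n_2=\mathbf a_1+\mathbf a_2$. The case $\mathbf n_2=0$ was settled above. Otherwise $\mathbf n_1=\theta\mathbf n_2$. Strict convexity requires $0<\theta<1$, and (\ref{line}) shows that this suffices.

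\paragraph{Special backgrounds.}
In a purely magnetic universe, black holes without magnetic charge have $\re q_k=1+B^2\Z_k^2\ge1$. No choice of electric charges and spins can balance two or more of them. In the pure swirling universe, the inequalities in (\ref{crit}) become
\[
j^2\big(|\Z_k|^4+4\J_k^2\big)<j\J_k .
\]

The known swirling binaries are extremal, so they lie outside the theorem, but they provide a check of (\ref{q}) and (\ref{Ck}). The seed of \cite{AT} has $e^{-\alpha_1}=(a^2+M^2)^2/(4a^2M^2)$. In vacuum $q_1$ is real, and $q_1=\pm2aM/(a^2+M^2)$ gives the two branches found there.

The lower constituent of \cite{Zou} has, in terms of the constants $\mathsf b,\mathsf C$ of that paper, $|Z_1|^2=\mathsf C\mathsf b^2$, $J_1=2j\mathsf C^2$ and $16j^2\mathsf C^2=1-\mathsf b^4$. Then (\ref{q}) gives $|q_1|^2=\mathsf b^4$. This is exactly the inverse of the conicity $\mathsf b^{-4}$ of their seed.

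\section{Conclusions}

We have shown that the equilibrium of non-extremal black holes in a Melvin-swirling universe is governed by the algebraic condition (\ref{crit}). It involves only the charges, the angular momenta and the background. The horizon rods can be prescribed at will, because the separations adjust to them. The balanced pairs of \cite{AT,Zou} thus have non-extremal counterparts with any number of unequal, charged and rotating constituents.

The question on parallel spins raised in \cite{AT} also receives an answer. Such equilibria exist, with or without charge. When all the charges have the same phase or vanish, they require different backgrounds at the two ends of the axis.

Several points remain open. We have not written the metrics in closed form, although soliton methods should apply \cite{Hennig}. We have not proved that the separations are unique, and we have not studied stability. Finally, degenerate horizons need a different criterion, since the Majumdar-Papapetrou solutions are balanced with every $q_k=1$.

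\appendix

\section{Existence of the harmonic maps}\label{app:A}

We prove (P1) by Weinstein's method \cite{W1,W2}, keeping track of the separations. Three standard facts about maps into a complete, simply connected manifold of non-positive curvature are used.
\begin{itemize}
\item The Dirichlet problem for harmonic maps is uniquely solvable on smooth bounded domains \cite{Hamilton}.
\item A harmonic map with bounded image obeys scale-invariant interior estimates for its derivatives \cite{Cheng}.
\item If $\Phi$ is harmonic and $\Phi_*$ has tension $\tau$, then $\Delta\,d(\Phi,\Phi_*)\ge-|\tau|$ in the weak sense \cite{W2}.
\end{itemize}

The prolate coordinates of $H_i$ are $x_i=(r_{2i-1}+r_{2i})/2\sigma_i$ and $y_i=(r_{2i-1}-r_{2i})/2\sigma_i$. In terms of them, $\rho^2e^{U_{H_i}}=\sigma_i^2(x_i+1)^2(1-y_i^2)$. Let $\chi$ be smooth, equal to 0 on $[-1,-\frac12]$ and to 1 on $[\frac12,1]$. Set $(\Psi_k,Y_k)=0$ for $k\in K_0$, and complete (\ref{model}) by
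\[
(\Psi_*,Y_*)=\sum_i\chi(y_i)\,\big(\Psi_i-\Psi_{i-1},\ Y_i-Y_{i-1}\big).
\]
Near $\Gamma_k$ the model is $(X_*,\Psi_k,Y_k)$, which gives (\ref{modelhat}). Its transform runs along a geodesic ending at the boundary point $(-2\Z_k,8\J_k)$. Also, $\hat X_*$ is locally comparable to $\rho^2\exp\sum_iU_{H_i}$. So the model satisfies (a), and it clearly satisfies (b).

The function $\log X_*$ is harmonic off $\Gamma$. The tension therefore vanishes outside the sets $S_i=\{|y_i|\le\frac12\}$. On $S_i$, with $R_i=\sigma_ix_i$,
\[
|\nabla\chi(y_i)|\le\frac C{R_i},\qquad |\Delta\chi(y_i)|\le\frac C{R_i^2},\qquad X_*\ge\tfrac34R_i^2,\qquad |\nabla\log X_*|\le\frac C{R_i}.
\]
For the last bound, note that a point of $S_i$ is at distance at least $c\,(R_i+|\mathbf x'-\mathbf c_i|)$ from every axis point $\mathbf x'$ outside $H_i$. The other rods in (\ref{model}) are disjoint and have density at most 2. So none of these constants depends on the separations.

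In an orthonormal frame, the components of the tension are
\[
\Delta\lambda+|\beta|^2+\tfrac12|\eps|^2,\qquad X\,\nabla\cdot(\Theta/X^2),\qquad 2X^{-1/2}\big[\Delta\Psi-(\nabla\lambda+i\beta)\cdot\nabla\Psi\big].
\]
Using the smallest $R_i$ among the sets that contain a given point, we get $|\tau|\le C\sum_i(1+|\mathbf x-\mathbf c_i|)^{-3}$. Since $-\Delta(1+r^2)^{-1/4}\ge\frac14(1+r^2)^{-5/4}$, it follows that
\[
|\tau|\le-\Delta\mathcal U,\qquad \mathcal U=C\sum_i\big(1+|\mathbf x-\mathbf c_i|^2\big)^{-1/4}.
\]

Solve the Dirichlet problem with data $\Phi_*$ on axisymmetric domains exhausting $\R^3\setminus\Gamma$. The maximum principle gives $d\le\mathcal U$ on each domain. The interior estimates then give a subsequence converging to an array that obeys (\ref{est}).

The distance between two arrays with the same data is subharmonic and bounded, and it vanishes at infinity. As $\Gamma$ has zero capacity, this distance is zero.

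\section{Regularity at the axis and at the horizons}\label{app:B}

We prove (P2) and the smoothness claimed in the theorem. Related regularity results are in \cite{LT,Nguyen}, and the lifting to higher dimensions used below appears, for the vacuum axis, in \cite{HKWX1}.

\paragraph{Decay at a rod.}
We work with the seed if $q_k\ne0$ and with $\hat\Phi$ otherwise, dropping hats. The gauge is chosen so that $\Psi=Y=0$ on $\Gamma_k$. The form (\ref{form}) is preserved by isometries that keep the boundary point finite, so this choice loses nothing.

For a finite rod, let $\mathcal O$ be a thin solid spheroid with foci at its ends. For an outer rod, let $\mathcal O=\{s^2<\min\sigma_i\}$. In both cases $X\ge c>0$ on $\p\mathcal O$. By (\ref{dist}) and (\ref{est}), the functions $W=\Psi/\sqrt X$ and $G=Y/X$ are bounded on $\mathcal O$, and they vanish at infinity if $\mathcal O$ is unbounded.

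Equations (\ref{ernst}) give
\[
\big(\nabla-\tfrac i2\beta\big)^2W=\tfrac14|\nabla\Phi|^2W,\qquad \Delta\sqrt X\le\tfrac14|\nabla\Phi|^2\sqrt X .
\]
By Kato's inequality, $\Delta|W|\ge\frac14|\nabla\Phi|^2|W|$. So the positive part of $|W|-K_1\sqrt X$ is subharmonic and bounded. For large $K_1$ it vanishes on $\p\mathcal O$, hence everywhere in $\mathcal O$.

Next put $\mu=|\nabla\lambda|^2-\Delta\lambda\ge0$. Then
\[
(\Delta-\mu)G=\frac2X\im\big[\bar\Psi(-\nabla\lambda+i\beta)\cdot\nabla\Psi\big],\qquad (\Delta-\mu)\sqrt X\le-\tfrac34\mu\sqrt X .
\]
The right side of the first equation is at most $\mu|W|\le K_1\mu\sqrt X$ in modulus. The same argument therefore applies to $\pm G-K_2\sqrt X$ for large $K_2$. We conclude that
\begin{equation}\label{decay}
|\Psi|\le CX,\qquad |Y|\le CX^{3/2}.
\end{equation}

\paragraph{Smoothness of the potentials.}
In a pole chart, $d\rho^2+dz^2=(s^2+h^2)(ds^2+dh^2)$. From here on $\nabla$, $\beta$ and $\eps$ refer to the metric $ds^2+dh^2$. Let
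\[
\mathcal L_a=\p_s^2+\frac{a-1}s\p_s+\p_h^2+\frac1h\p_h
\]
be the Laplacian of $\R^a\times\R^2$ on rotationally symmetric functions. Equations (\ref{ernst}) become the harmonic map equations on $\R^2\times\R^2$. With $u,\psi,\eta$ as in (\ref{form}), they read
\begin{align}
\mathcal L_2u&=-|\beta|^2-2e^{-u}|2\psi\vec e_s+s\nabla\psi|^2,\label{e1}\\
\mathcal L_4\psi&=(\nabla u+i\beta)\cdot\nabla\psi+2\psi\,(u_s+i\beta_s)/s,\label{e2}\\
\mathcal L_6\eta&=2\nabla u\cdot\nabla\eta+8\eta\,u_s/s+2\im\big[\bar\psi\,(\mathcal L_4\psi-2\psi_s/s-2\nabla u\cdot\nabla\psi)\big],\label{e3}
\end{align}
where $\beta=e^{-u}\big[4s\eta\,\vec e_s+s^2\nabla\eta-2s^2\im(\bar\psi\nabla\psi)\big]$.

On balls of radius $s/2$, the interior estimates for $\Phi$ bound the rescaled coefficients of the linear equations for $\Psi$ and $Y$. Together with (\ref{decay}), this shows that $u$, $\psi$, $s\nabla\psi$, $s\eta$ and $s^2\nabla\eta$ are bounded. In particular, $s=0$ is a removable singular set for each of the three equations.

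If $|\mathcal L_af|\le Cs^{-\theta}$, the Newtonian potential gives the following local bounds. For $1<\theta<a$ we have $|\nabla f|\le Cs^{1-\theta}$. For $0<\theta<1$ we have $f\in C^{1,1-\theta}$. We apply these repeatedly, with $\delta>0$ small.
\begin{enumerate}
\item The right side of (\ref{e1}) is bounded. So $u\in C^{1,1-\delta}$ and $u_s/s=O(s^{-\delta})$.
\item The right side of (\ref{e2}) is $O(s^{-1})$. So $\nabla\psi=O(s^{-\delta})$.
\item The right side of (\ref{e3}) is $O(s^{-2})$. So $\nabla\eta=O(s^{-1})$ and $\eta=O(s^{-\delta})$. That right side is then $O(s^{-1-\delta})$, whence $\nabla\eta=O(s^{-\delta})$.
\item Now $\beta_s/s$ is bounded, and the right side of (\ref{e2}) is $O(s^{-\delta})$. So $\psi\in C^{1,1-\delta}$ and $\psi_s/s=O(s^{-\delta})$. Then (\ref{e3}) gives $\eta\in C^{1,1-\delta}$.
\end{enumerate}

The H\"older class of a rotationally symmetric function is that of its even extension in $(s,h)$, whatever the value of $a$. The operation $f\mapsto f_s/s$ costs two derivatives. Hence, if $u,\psi,\eta$ are of class $C^{n,1-\delta}$, the Schauder estimates for (\ref{e1}), (\ref{e2}) and (\ref{e3}), taken in this order, give $C^{n+1,1-\delta}$. The three functions are thus smooth and even, so they are smooth functions of $s^2$ and $h^2$.

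All the constants are uniform when the separations vary in a compact subset of $(0,\infty)^{N-1}$. Compactness and the uniqueness in (P1) then show that the $\xi_m$ are continuous.

\paragraph{The metric.}
We now apply the result to $\hat\Phi$. Equation (\ref{twist}) gives $\omega_h=\pm he^{-u}\beta_s/s$ and $\omega_s=\mp he^{-u}\beta_h/s$. So $\omega=\Omega_i+h^2\tilde\omega$, with $\Omega_i$ constant and $\tilde\omega$ smooth and even.

With $\p=\frac12(\p_s-i\p_h)$, the quadratures (\ref{gamma}) take the form $4\,\p\rho\,\p\gamma=\rho\,\p\Phi\cdot\p\Phi$. In terms of $\nu$, this is
\[
-2i(s+ih)\,\p\nu=2h\,\p u+\frac{sh}4\sum_n(n_s-in_h)^2,\qquad n\in\{\nabla u,\ \beta,\ \re\eps,\ \im\eps\}.
\]
So $\nu$ is even and Lipschitz, and it is smooth away from the pole. The same equation shows that $\nu-u$ is constant on $s=0$, and that $\nu=\gamma$ is constant on $h=0$. Smoothness at the pole follows from
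\[
\nu_{ss}+\nu_{hh}=-u_s/s-\tfrac14\big(|\nabla u|^2+|\beta|^2+|\eps|^2\big).
\]
This completes (P2).

With $\tilde\varphi=\varphi-\Omega_it$, the metric is
\[
\hat{\mathsf g}=-h^2e^{-u}dt^2+s^2e^u\big(d\tilde\varphi-h^2\tilde\omega\,dt\big)^2+e^{2\nu-u}(ds^2+dh^2).
\]
If $C_k=1$, it is smooth and non-degenerate in the Cartesian coordinate $se^{i\tilde\varphi}$ and the Kruskal coordinates $he^{\pm\kappa_it}$. The two-form $(d\tilde\varphi-h^2\tilde\omega\,dt)\wedge d(s^2\psi)$ is also smooth in these coordinates. The Maxwell field is a constant linear combination of its real and imaginary parts and their duals, so it is smooth too.

Finally, $\hat{\mathsf g}^{tt}=-\hat X/\rho^2<0$ in the exterior, including the axis. So $t$ is a time function there, and there are no closed causal curves.

\section{Behaviour at infinity and curvature invariants}\label{app:C}

We prove (P3) and the bound on the curvature, returning to the coordinates $(\rho,z)$. Consider $z\ge0$, in the gauge $\Psi_N=Y_N=0$. The lower half is treated in the same way.

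By (\ref{est}), the seed is at distance $O(r^{-1/2})$ from the harmonic map $(\rho^2,0,0)$. Interior estimates for their difference on balls of radius $\rho/2$ give
\[
|\nabla v|+|\beta|+|\eps|\le Cr^{-1/2}/\rho .
\]
The bounds (\ref{decay}) hold uniformly along the outer rod. We may therefore repeat appendix \ref{app:B} on unit balls centred on the axis, with $s=\rho$ and with the Cartesian coordinate $z$ in place of $h$. This bounds $v$, $\Psi/\rho^2$, $Y/\rho^4$ and all their derivatives uniformly for $\rho\le1$.

By (\ref{alpha}), it follows that $|\nabla\alpha|\le C\min\{\rho,\,1/(r\rho)\}$. The oscillation of $\alpha$ on the semicircle of radius $r$ is then $O(r^{-1}\log r)$. Since $\alpha=0$ on $\Gamma_0$, this proves (P3).

Now let the array be at equilibrium, and take a sequence of points with $r\to\infty$. If $\rho$ stays bounded, the estimates above show that the seed converges smoothly to flat space around these points. After shifting $z$ and $\omega$ by constants, the array converges smoothly to (\ref{bg}) or to the background (\ref{upper}). So its curvature invariants stay bounded.

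If instead $\rho=R\to\infty$, rescale $\rho$ and $z$ by $R$. The rescaled seed converges smoothly to $(\rho^2,0,0)$. For $b\ne0$, the transformation (\ref{HE}) is the inversion $(\Er,\Psi)\to(1/\Er,\Psi/\Er)$, up to gauge transformations, a duality rotation and a constant scaling. After a linear change of the Killing coordinates, $R^{-6}\hat{\mathsf g}$ therefore converges smoothly to a Levi-Civita metric. For $b=0$, $R^{-2}\hat{\mathsf g}$ converges to the flat metric. In both cases the invariants tend to zero.

On bounded regions of the $(\rho,z)$ half-plane, the invariants are bounded by appendix \ref{app:B}. This completes the proof of the theorem.

\end{document}
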